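\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Sc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{\mathcal{S}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\Pl}{\mathcal{P}_\lambda}
\newcommand{\Cl}{\mathcal{C}_{x_0,\lambda}}
\newcommand{\Rinj}{R_{\mathrm{inj}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The mean number of vertices of a Riemannian Poisson-Voronoi cell:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 60D05; Secondary 53C65, 60G55. {\it Key words and phrases}. Poisson-Voronoi tessellation; scalar curvature; area formula; Blaschke-Petkantschin formula.}

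\begin{abstract}
Add a point $x_0$ to a Poisson process of intensity $\lambda$ on a Riemannian manifold of dimension $n$. Calka, Chapron and Enriquez proved that the mean number of vertices of the Voronoi cell of $x_0$ equals its Euclidean value, minus an explicit multiple of $\lambda^{-2/n}$ times the scalar curvature at $x_0$, up to $o(\lambda^{-2/n})$. We give a short, self-contained proof. It consists of one first-moment computation on the whole manifold, and it requires no localization of the tessellation. The same computation gives the Euclidean constant and the exact formulas in constant curvature. Two of the four original assumptions disappear, and the remainder becomes $O(\lambda^{-3/n})$.
\end{abstract}

\section{Introduction and results}

The typical cell of a planar Poisson-Voronoi tessellation has six vertices on average, and the corresponding mean is known in every Euclidean space \cite{Mol89}. On a curved space the mean depends on the intensity, in a way that reveals the curvature. This note gives a short proof of the theorem of Calka, Chapron and Enriquez \cite{CCE18,CCE21} which quantifies this dependence.

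Throughout, $M$ is a smooth, complete, connected Riemannian manifold of dimension $n\ge2$, with distance $d$, volume measure $\vol$ and open balls $B(y,r)$. We fix $x_0\in M$ and a Poisson process $\Pl$ with intensity measure $\lambda\vol$. In the Voronoi tessellation with nuclei $\Pl\cup\{x_0\}$, the cell of $x_0$ is
\[
\Cl=\{y\in M:\ d(y,x_0)\le d(y,x)\text{ for all }x\in\Pl\}.
\]
A vertex is a point of $\Cl$ that lies in at least $n$ other cells, and $N(\Cl)$ is the number of vertices. Thus a point $y$ at distance $r$ from $x_0$ is a vertex when $B(y,r)$ misses $\Pl$ and at least $n$ points of $\Pl$ are at distance $r$ from $y$. We make two assumptions:
\begin{itemize}
\item[($\mathrm A_1$)] the sectional curvature of $M$ is bounded in absolute value;
\item[($\mathrm A_2$)] the injectivity radius $\Rinj$ of $M$ is positive (possibly infinite).
\end{itemize}

Let $\sph^n_k$ and $\hyp^n_k$ be the sphere and the hyperbolic space of curvatures $k^2$ and $-k^2$. The first non-Euclidean results are due to Miles \cite{Mil71a} for $\sph^2_k$ and to Isokawa \cite{Iso00} for $\hyp^2_k$, where the mean number of vertices is $6+3k^2/(\pi\lambda)$. The general result is \cite[Theorem 1.2]{CCE18}, which we prove in the following stronger form. We write $\Scal_{x_0}$ for the scalar curvature at $x_0$, $\kappa_n=2\pi^{n/2}/(n\Gamma(\frac n2))$ for the volume of the unit ball of $\R^n$, and $\sigma_m=2\pi^{(m+1)/2}/\Gamma(\frac{m+1}2)$ for that of the unit sphere $\sph^m$.

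\begin{thm}\label{main}
(i) Under $(\mathrm A_1)$ and $(\mathrm A_2)$, as $\lambda\to\infty$ and uniformly for $x_0$ in a compact set,
\begin{equation}\label{eq:main}
\E[N(\Cl)]=e_n-d_n\frac{\Scal_{x_0}}{\lambda^{2/n}}+O\Big(\frac1{\lambda^{3/n}}\Big).
\end{equation}
Here $e_n$ is the value of the left-hand side for $M=\R^n$, and
\[
e_n=2\pi^{\frac{n-1}2}n^{n-2}\bigg(\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)}\bigg)^{n}\frac{\Gamma(\frac{n^2+1}2)}{\Gamma(\frac{n^2}2)},
\qquad
d_n=\frac{e_n\,\Gamma(n+\frac2n)}{2(n+2)\,\Gamma(n)\,\kappa_n^{2/n}} .
\]
(ii) Let $M$ be $\R^n$, $\sph^n_k$ or $\hyp^n_k$, so that $\Rinj$ is respectively $\infty$, $\pi/k$ or $\infty$. Let $\mathfrak s(r)$ be respectively $r$, $\sin(kr)/k$ or $\sinh(kr)/k$. For every $\lambda>0$,
\begin{equation}\label{eq:const}
\E[N(\Cl)]=\alpha_n\lambda^n\int_0^{\Rinj}\exp\Big(-\lambda\sigma_{n-1}\int_0^r\mathfrak s(t)^{n-1}\dd t\Big)\,\mathfrak s(r)^{n^2-1}\dd r,
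\qquad
\alpha_n=\frac{2\sigma_n^n\,\sigma_{n^2-1}}{n!\,\sigma_{n^2}} .
\end{equation}
\end{thm}

Substituting the values of $e_n$ and $\kappa_n$ gives the expression of $d_n$ printed in \cite{CCE18}, and $\alpha_n$ is the constant $\sigma_{n-1}a_n$ of that paper. The formulas given there in constant curvature are \eqref{eq:const} written in the variable $\lambda^{1/n}r$, up to one correction. For the sphere, the integrand in \cite{CCE18} has a second exponential, which accounts for the complementary ball, so the range of integration should be halved. As printed, that formula counts each vertex twice and tends to $2e_n$. (All our comments refer to \cite{CCE18}; we have not consulted the journal version \cite{CCE21}.)

The original theorem has two further assumptions: the number of balls circumscribed to $n+1$ points is uniformly bounded ($\mathrm A_3$), and at most one of them has radius below some $r_{\max}>0$ ($\mathrm A_4$). Such uniqueness cannot be taken for granted. In dimension three, a small tetrahedron may have two small circumscribed balls, and this persists when its vertices are perturbed \cite{BDGM18}.

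The proof in \cite{CCE18} describes $n$ nuclei by their circumcenter with $x_0$ and their directions from it. To make this a change of variables, it first replaces $M$ by a small ball, where ($\mathrm A_4$) applies. That reduction needs a coupling of two tessellations, a second-moment bound based on ($\mathrm A_3$), and a stabilization estimate based on Gromov's packing lemma. The Jacobian is then computed from three families of Jacobi fields and expanded entry by entry. Finally, the integral is truncated at a radius depending on $\lambda$ and evaluated with a formula of Miles for random simplices.

Our starting point is that the parametrization need not be injective: we want to count circumcenters, and the area formula counts preimages. We can therefore work on all of $M$ at once. The whole reduction is replaced by a bound on the tail of an explicit integral. The Jacobian follows in a few lines from the first variation of length. The curvature term is then the mean of a first-order perturbation under the Euclidean law.

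Several ingredients come from earlier work. The parametrization and the product form of its Jacobian are in \cite[Section 5]{CCE18}; see also \cite{Cha18}. The chain of balls in Lemma \ref{geom} and the averaging of the Ricci curvature by rotation invariance are also taken from \cite{CCE18}. D'Achille and Th\"ale \cite{DT26} use the coarea and first variation formulas in hyperbolic space, and Rosen \cite{Ros26} uses the area formula to handle multiple circumspheres in normed spaces. Obtaining the mean volume of a random simplex by normalizing a formula on the sphere goes back to Miles \cite{Mil71b}. No result of these papers is assumed below.

Section \ref{sec:geom} collects the classical tools. Section \ref{sec:BP} bounds the mean number of vertices by two integrals of the same function, and Section \ref{sec:proof} evaluates them.

\section{Geometric framework and preliminaries}\label{sec:geom}

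\paragraph{Area formula.} Let $\Phi:Z\to Y$ be a smooth map, not necessarily injective, between Riemannian manifolds of equal dimension. For every Borel function $h\ge0$ on $Z$ \cite[3.2.5 and 3.2.46]{Fed69},
\begin{equation}\label{eq:area}
\int_Y\sum_{z\in\Phi^{-1}(x)}h(z)\dd x=\int_Z h(z)\,|\det D\Phi(z)|\dd z .
\end{equation}

\paragraph{Mecke formula.} Let $\bx$ range over the ordered $n$-tuples of distinct points of $\Pl$. For every measurable $F\ge0$ \cite[Corollary 3.2.3]{SW08},
\begin{equation}\label{eq:mecke}
\E\sum_{\bx}F(\bx,\Pl\setminus\bx)=\lambda^n\,\E\int_{M^n}F(\bx,\Pl)\dd\bx .
\end{equation}

\paragraph{Polar coordinates.} Let $v\in T_yM$ be a unit vector and $\gamma(t)=\exp_y(tv)$. By the Gauss lemma, the differential of $v\mapsto\exp_y(rv)$ sends $v^\perp$ into $\gamma'(r)^\perp$. In a parallel orthonormal frame along $\gamma$, its matrix $A(r)$ solves the Jacobi equation $A''+\mathcal RA=0$ with $A(0)=0$ and $A'(0)=I$ \cite[Chapter 5]{dC92}. Equivalently,
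\begin{equation}\label{eq:jacobi}
A(r)=rI-\int_0^r(r-t)\,\mathcal R(t)A(t)\dd t .
\end{equation}
The matrix $\mathcal R(t)$ is symmetric and its eigenvalues are sectional curvatures. The trace of $\mathcal R(0)$ is the Ricci curvature $\Ric_y(v)$. This is a quadratic form in $v$ with trace $\Scal_y$, so its mean on the unit sphere is $\Scal_y/n$. We set
\[
J_y(r,v)=|\det A(r)|,\qquad V(y,r)=\vol B(y,r).
\]
Then $J_y$ is the absolute Jacobian of $(r,v)\mapsto\exp_y(rv)$. For $r<\Rinj$ we have $V(y,r)=\int_0^r\!\int J_y(t,v)\dd v\dd t$, and the closed ball has the same volume.

\begin{lem}\label{geom}
(i) As $r\to0$, uniformly in $v$ and for $y$ in a compact set,
\[
J_y(r,v)=r^{n-1}\Big(1-\frac{\Ric_y(v)}6r^2+O(r^3)\Big),\qquad
V(y,r)=\kappa_nr^n\Big(1-\frac{\Scal_y}{6(n+2)}r^2+O(r^3)\Big).
\]
(ii) There is a constant $K$ such that $J_y(r,v)\le e^{(n-1)Kr}$ for all $y,r,v$. For every small enough $\delta>0$ there is $c>0$, independent of $x_0$, such that $V(y,r)\ge cr$ whenever $d(x_0,y)=r\ge\delta$.
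\end{lem}

\begin{proof}
By ($\mathrm A_1$), $\|\mathcal R\|\le K^2$ along every geodesic, for some $K\ge1$. Iterating \eqref{eq:jacobi} gives
\begin{equation}\label{eq:iter}
\|A(r)-rI\|\le\sum_{j\ge1}\frac{K^{2j}r^{2j+1}}{(2j+1)!}=\frac{\sinh(Kr)}K-r .
\end{equation}
(i) Insert $A(t)=tI+O(t^3)$ and $\mathcal R(t)=\mathcal R(0)+O(t)$ into \eqref{eq:jacobi}. This gives $A(r)=r\big(I-\frac{r^2}6\mathcal R(0)+O(r^3)\big)$. Take the determinant, then integrate.

(ii) By \eqref{eq:iter}, $\|A(r)\|\le e^{Kr}$, which bounds $J_y$. By \eqref{eq:iter} and ($\mathrm A_2$), if $\delta$ is small then every ball of radius $\delta/2$ has volume at least $\frac12\kappa_n(\delta/2)^n$. The ball $B(y,r)$ contains $\lfloor r/\delta\rfloor\ge r/(2\delta)$ disjoint such balls, centered on a minimizing geodesic from $y$ to $x_0$ at distances $\delta/2,3\delta/2,\dots$ from $y$.
\end{proof}

\section{A global formula of Blaschke-Petkantschin type}\label{sec:BP}

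Identify $T_{x_0}M$ with $\R^n$ and let $Z=(0,\infty)\times(\sph^{n-1})^{n+1}$, which has the same dimension $n^2$ as $M^n$. For $z=(r,\bu)\in Z$, with $\bu=(u_0,\dots,u_n)$, put $y=\exp_{x_0}(-ru_0)$. Let $v_i\in T_yM$ be the parallel transport of $u_i$ along the geodesic that defines $y$, and let $\gamma_i(t)=\exp_y(tv_i)$. Then $\gamma_0(r)=x_0$, and we define a smooth map $\Phi:Z\to M^n$ by
\[
\Phi(z)=(x_1,\dots,x_n),\qquad x_i=\gamma_i(r).
\]
From now on $y$ and $v_i$ denote these functions of $z$. Let $\Delta(\bu)=\frac1{n!}|\det(u_1-u_0,\dots,u_n-u_0)|$.

\begin{lem}\label{jac}
At every point of $Z$,
\[
|\det D\Phi|=n!\,\Delta(\bu)\,J_{x_0}(r,-u_0)\prod_{i=1}^nJ_y(r,v_i).
\]
\end{lem}

\begin{proof}
Let a dot denote the derivative along a curve in $Z$, and put $\nu_i=\gamma_i'(r)$. Each $\gamma_i|_{[0,r]}$ is a geodesic of length $r$. The first variation of length, which does not require it to be minimizing, gives $\dot r=\langle\dot x_i,\nu_i\rangle-\langle\dot y,v_i\rangle$ for $0\le i\le n$. Since $\dot x_0=0$,
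\[
\langle\dot x_i,\nu_i\rangle=\langle\dot y,v_i-v_0\rangle,\qquad1\le i\le n .
\]
These $n$ components depend only on $(\dot r,\dot u_0)$, so $D\Phi$ is block triangular for the splittings $T_{x_i}M=\R\nu_i\oplus\nu_i^\perp$. The first diagonal block is the composition $(\dot r,\dot u_0)\mapsto\dot y\mapsto(\langle\dot y,v_i-v_0\rangle)_{1\le i\le n}$, with absolute determinant $J_{x_0}(r,-u_0)\cdot n!\,\Delta(\bu)$. The second is obtained by fixing $(r,u_0)$, and hence $y$. It is the direct sum of the matrices $A(r)$ along $\gamma_1,\dots,\gamma_n$.
\end{proof}

The total mass of $\Delta$ follows by taking $M=\sph^n$ and $h=\mathbf 1_{\{r<\pi\}}$ in \eqref{eq:area}. For almost every $(x_1,\dots,x_n)$, the affine hull of $x_0,\dots,x_n$ is a hyperplane of $\R^{n+1}$. Its two unit normals are the points of $\sph^n$ equidistant from $x_0,\dots,x_n$, so there are exactly two preimages with $r<\pi$. Since $J_y(r,v)=\sin^{n-1}r$ and $\int_0^\pi\sin^{m-1}r\dd r=\sigma_m/\sigma_{m-1}$, we find
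\begin{equation}\label{eq:mass}
2\sigma_n^n=n!\int\Delta(\bu)\dd\bu\int_0^\pi\sin^{n^2-1}r\dd r,
\qquad\text{that is,}\qquad
\int\Delta(\bu)\dd\bu=\alpha_n .
\end{equation}

We return to a general $M$ and define on $Z$ the function
\begin{equation}\label{eq:f}
f_\lambda(z)=\lambda^ne^{-\lambda V(y,r)}\,\Delta(\bu)\,J_{x_0}(r,-u_0)\prod_{i=1}^nJ_y(r,v_i).
\end{equation}

\begin{prop}\label{count}
For all $\lambda>0$ and $0<\delta\le\Rinj$,
\[
\int_{\{r<\delta\}}f_\lambda\dd z\ \le\ \E[N(\Cl)]\ \le\ \int_{\{d(x_0,y)=r\}}f_\lambda\dd z .
\]
\end{prop}

\begin{proof}
Given a Borel set $G\subset Z$, count the pairs $(\bx,z)$ such that $\bx$ is an $n$-tuple of distinct points of $\Pl$, $z\in G\cap\Phi^{-1}(\bx)$, and $B(y,r)$ misses $\Pl\setminus\bx$. By \eqref{eq:mecke}, \eqref{eq:area} and Lemma \ref{jac}, the mean number of pairs is
\begin{equation}\label{eq:pairs}
\lambda^n\,\E\int_G\mathbf 1_{\{B(y,r)\cap\Pl=\emptyset\}}\,|\det D\Phi|\dd z=n!\int_Gf_\lambda\dd z .
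\end{equation}

For the upper bound, take $G=\{d(x_0,y)=r\}$. Join a vertex by minimizing geodesics to $x_0$ and to $n$ of its nearest points in $\Pl$. Each ordering of these $n$ points gives a pair whose center $y$ is that vertex. So there are at least $n!\,N(\Cl)$ pairs.

For the lower bound, take $G=\{r<\delta\}$ and require the \emph{closed} ball to miss $\Pl\setminus\bx$. This does not change the mean \eqref{eq:pairs}. A geodesic of length $r<\Rinj$ is the unique minimizing geodesic between its endpoints. Hence, for each pair, $y$ is a vertex and $x_1,\dots,x_n$ are exactly its nearest points in $\Pl$. The vertex thus determines the pair up to the ordering of $\bx$, and there are at most $n!\,N(\Cl)$ pairs.
\end{proof}

\section{Mean number of vertices of $\Cl$: proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Proof of Theorem \ref{main} (ii)}

In the three model spaces $\{d(x_0,y)=r\}=\{r\le\Rinj\}$, so the two bounds of Proposition \ref{count} coincide for $\delta=\Rinj$. For $r<\Rinj$ we have $J_y(r,v)=\mathfrak s(r)^{n-1}$ and $V(y,r)=\sigma_{n-1}\int_0^r\mathfrak s(t)^{n-1}\dd t$. Integrating \eqref{eq:f} over $\bu$ with \eqref{eq:mass} gives \eqref{eq:const}. For $M=\R^n$, the substitution $t=\lambda\kappa_nr^n$ evaluates \eqref{eq:const} as
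\begin{equation}\label{eq:euclid}
\frac{\alpha_n\Gamma(n)}{n\kappa_n^n}=\frac2{n^2}\Big(\frac{\sigma_n}{\kappa_n}\Big)^n\frac{\sigma_{n^2-1}}{\sigma_{n^2}}=e_n .
\end{equation}

\subsection{Proof of Theorem \ref{main} (i)}

We fix $\delta\in(0,\Rinj)$ small enough for Lemma \ref{geom} (ii) and for Step 2 below. Neither $\delta$ nor any constant depends on $\lambda$, or on $x_0$ within a compact set.

\medskip
\noindent\textit{Step 1: distant vertices.} On $\{d(x_0,y)=r\ge\delta\}$, Lemma \ref{geom} (ii) gives $f_\lambda\le\lambda^n\Delta(\bu)e^{(n^2K-c\lambda)r}$. By Proposition \ref{count},
\begin{equation}\label{eq:near}
\E[N(\Cl)]=\int_{\{r<\delta\}}f_\lambda\dd z+O\big(\lambda^ne^{-c\delta\lambda/2}\big).
\end{equation}

\noindent\textit{Step 2: comparison with the Euclidean integrand.} Put $t=\lambda\kappa_nr^n$, and let $f^0_\lambda=\lambda^ne^{-t}r^{n^2-1}\Delta(\bu)$ be the function \eqref{eq:f} for $\R^n$. By \eqref{eq:euclid}, $f_\lambda^0/e_n$ is a probability density on $Z$; let $\E_0$ be the corresponding expectation. Under this law, $t$ has density $t^{n-1}e^{-t}/\Gamma(n)$ and is independent of $\bu$. Each $u_i$ is uniform on $\sph^{n-1}$, because $\Delta$ is invariant under simultaneous rotations of its arguments.

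By smoothness, $\Ric_y(v_i)=\Ric_{x_0}(u_i)+O(r)$ and $\Scal_y=\Scal_{x_0}+O(r)$. Lemma \ref{geom} (i) therefore shows that $f_\lambda=f^0_\lambda e^L$ on $\{r<\delta\}$, where
\[
L=X+O\big((1+t)r^3\big),\qquad
X=\frac{r^2}6\bigg(\frac{t\Scal_{x_0}}{n+2}-\sum_{i=0}^n\Ric_{x_0}(u_i)\bigg).
\]
In particular $L=O((1+t)r^2)$, so $|L|\le(1+t)/2$ if $\delta$ is small. The inequality $|e^L-1-L|\le L^2e^{|L|}$ then gives, for $r<\delta$,
\begin{equation}\label{eq:taylor}
\Big|\frac{f_\lambda}{f_\lambda^0}\mathbf 1_{\{r<\delta\}}-1-X\Big|\le Cr^3(1+t)^2e^{t/2}.
\end{equation}
After increasing $C$, this also holds for $r\ge\delta$, where $1+|X|=O((1+t)r^3)$. Since $r^3=(t/(\lambda\kappa_n))^{3/n}$, the right-hand side of \eqref{eq:taylor} has $\E_0$-expectation $O(\lambda^{-3/n})$. So \eqref{eq:near} becomes
\begin{equation}\label{eq:linear}
\E[N(\Cl)]=e_n\big(1+\E_0[X]\big)+O(\lambda^{-3/n}).
\end{equation}

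\noindent\textit{Step 3: the mean of $X$.} The laws of $u_i$ and $t$ give
\[
\E_0[\Ric_{x_0}(u_i)]=\frac{\Scal_{x_0}}n,\qquad
\E_0[r^2]=\frac{\Gamma(n+\frac2n)}{\Gamma(n)(\lambda\kappa_n)^{2/n}},\qquad
\E_0[tr^2]=\Big(n+\frac2n\Big)\E_0[r^2].
\]
As $r$ and $\bu$ are independent,
\begin{equation}\label{eq:EX}
\E_0[X]=\frac{\Scal_{x_0}}6\bigg(\frac{n+\frac2n}{n+2}-\frac{n+1}n\bigg)\E_0[r^2]
=-\frac{\Scal_{x_0}}{2(n+2)}\,\E_0[r^2]
=-\frac{d_n}{e_n}\,\frac{\Scal_{x_0}}{\lambda^{2/n}} .
\end{equation}
Together with \eqref{eq:linear}, this is \eqref{eq:main}. \hfill$\Box$

\subsection{Remarks}

\paragraph{Counting convention.} We have counted vertices as points, as the computations of \cite{CCE18} do. One could instead count the sets of $n$ other cells that have a common point with $\Cl$. Each such set gives at least $n!$ pairs in the upper bound of Proposition \ref{count}. Under ($\mathrm A_4$), it gives at most $n!$ pairs in the lower bound when $\delta\le r_{\max}$. So \eqref{eq:main} also holds for this count under the assumptions of \cite{CCE18}.

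\paragraph{Mean volume.} The same steps prove \cite[Theorem 1.1]{CCE18}. By Fubini's theorem,
\[
\lambda\,\E[\vol(\Cl)]=\lambda\int_Me^{-\lambda V(y,d(x_0,y))}\dd y .
\]
In polar coordinates, this lies between the integrals of $\lambda e^{-\lambda V(y,r)}J_{x_0}(r,-u_0)$ over $\{r<\delta\}$ and over $\{d(x_0,y)=r\}$. Steps 1--3 apply with $u_1,\dots,u_n$ and $\Delta$ removed. The Euclidean mass is now $1$, the variable $t$ is exponential, and the bracket in \eqref{eq:EX} becomes $\frac{1+2/n}{n+2}-\frac1n=0$. Hence $\E[\vol(\Cl)]=\lambda^{-1}+O(\lambda^{-1-3/n})$. In the three model spaces, taking $V$ as the variable of integration gives the exact value $\lambda^{-1}(1-e^{-\lambda\vol(M)})$.

\end{document}
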